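\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=2.4cm,outer=2.65cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\f}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\f d}
\newcommand{\bv}{\f v}
\newcommand{\bq}{\f q}
\newcommand{\bh}{\f h}
\newcommand{\ba}{\f a}
\newcommand{\bb}{\f b}
\newcommand{\bn}{\f n}
\newcommand{\bu}{\f u}
\newcommand{\bx}{\f x}
\newcommand{\by}{\f y}
\newcommand{\bz}{\f z}
\newcommand{\D}{\f D}
\newcommand{\V}{H^1_{0,\sigma}}
\newcommand{\di}{\nabla\cdot}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
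\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Existence of weak solutions to a dynamic model for smectic-A liquid crystals with a director of unit length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-dimensional flow of a smectic-A liquid crystal whose director may deviate from the layer normal is considered. Emmrich and Lasarzik constructed weak solutions after replacing the constraint $|\bd|=1$ by a Ginzburg--Landau penalization. This relaxation is removed here. For all data of finite energy and all positive elastic constants, a subsequence of the penalized solutions converges to a global weak solution with $|\bd|=1$. No defect measure appears, and the range of the director is not restricted. As in the weak formulation of Emmrich and Lasarzik, the elastic force is written in terms of the variational derivatives of the energy; its divergence form is not claimed. The proof combines a small-energy regularity theorem for anisotropic Ginzburg--Landau systems, which needs neither minimality nor a monotonicity formula, with solenoidal test functions that avoid the moving concentration set.
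\end{abstract}

\tableofcontents

\section{Introduction}
The local orientation of the molecules in a liquid crystal is described by a unit vector, the director. The condition on its length is part of the physical theory, but it is also the main obstacle to the analysis of flows in three dimensions. Most existence theorems therefore concern relaxed models, in which deviations from unit length merely cost energy.

In this article, we impose the constraint exactly in the model for undulating smectic-A layers that Emmrich and Lasarzik~\cite{EL} derived from the theories of Soddemann et al.~\cite{sode} and Stewart~\cite{stewart}. We obtain global weak solutions for arbitrary data of finite energy. They are limits of the solutions in~\cite{EL} as the penalization parameter of the director tends to zero, a limit that was not treated there.

\subsection{The length of the director}
With the penalization $(|\bd|^2-1)^2/(4\eps^2)$, the dissipation controls the director in $L^2(0,T;H^2)$. This bound degenerates as $\eps\to0$. What remains is that $\nabla\bd$ and the variational derivative $\bq$ of the energy are square integrable. The force $\nabla\bd^T\bq$ exerted on the fluid is then a product of two weakly convergent sequences, and elastic energy may concentrate along moving curves. If the elastic constants are different, the director equation is affected as well: its weak form contains terms quadratic in $\nabla\bd$, and the monotonicity formula that usually limits the size of the concentration set is lost.

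We do not exclude concentration. Instead, we show that it occurs only on one-dimensional sets and that it exerts neither a torque nor a force. The reason is that a curve in $\R^3$ has capacity zero, so a load carried by a curve cannot be balanced by a square integrable stress.

\subsection{Review of known results}
For smectic-A models in which the director equals the layer normal, existence and long-time behaviour were studied with a penalized constraint by Liu~\cite{liu} and by Segatti and Wu~\cite{SW}. For the model with an independent director, the closest result is~\cite[Theorem~2.3]{EL}, recalled in Theorem~\ref{thm:EL} below. We know of no existence theorem for this model with $|\bd|=1$.

More is known for the Ericksen--Leslie model of the nematic phase. Its penalized version was solved by Lin and Liu~\cite{LL}. In two dimensions, weak solutions of unit length exist~\cite{LLW,HX}, and Kortum~\cite{kortum} and Du, Huang, and Wang~\cite{DHW} passed to the limit $\eps\to0$ by concentration-cancellation in the spirit of DiPerna and Majda; see Kortum and Wang~\cite{KW} for axisymmetric flows. In three dimensions, Lin and Wang~\cite{LW} treated the simplified system, with one elastic constant and without Leslie stress, for directors in a hemisphere. The same restriction is made in the recent work of Brandt and Nguyen~\cite{BN}. It is propagated by a maximum principle, which the stretching terms and the anisotropy of the present model destroy. These results use the elastic stress in divergence form. For general data, Lasarzik~\cite{las1,las2} and Lasarzik and Reiter~\cite{LR} constructed measure-valued, dissipative, and energy-variational solutions, in which the momentum balance contains additional measures or is replaced by an inequality. The existence of weak solutions is listed as open in~\cite{LWsurvey,DLS}. Section~\ref{sec:disc} states what our result gives for this problem and what it leaves open.

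Small-energy estimates for anisotropic Ginzburg--Landau energies were proved by Contreras and Lamy~\cite{CL} for minimizers. They point out that their argument does not extend to critical points. For the isotropic energy, a compactness result for solutions with right-hand side in $L^2$ is proved in~\cite[Section~4]{LW} by means of monotonicity. Theorem~\ref{thm:eps} covers all solutions of the anisotropic system in three dimensions.

Several of our tools are borrowed. The analysis of good time slices follows~\cite{LW}. The blow-up to a linear system goes back to Hardt, Kinderlehrer, and Lin~\cite{HKL}, and the study of defect measures through their stress to Lin~\cite{lin}. We also use the growing balls of Jerrard~\cite{jerrard} and Sandier~\cite{sandier}, the test functions $\bd\times\f\psi$ of Chen~\cite{chen}, and products of cut-off functions as in Harvey and Polking~\cite{HP}. The new steps are Theorem~\ref{thm:eps} and Proposition~\ref{prop:force}.

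After fixing the notation, we describe the model and state the main result in Section~\ref{sec:model}. Section~\ref{sec:pre} contains the time-independent tools, and Section~\ref{sec:limit} the passage to the limit. Section~\ref{sec:disc} discusses the nematic case and the divergence form of the elastic stress.

\subsection{Notation}
Throughout, $\Omega\subset\R^3$ is a bounded domain of class $\mathcal C^4$ and $T>0$ is arbitrary. Vectors and matrices are set in bold type. We write $(\nabla\f f)_{ij}=\partial_jf_i$, take the divergence of a matrix row by row, and use the subscripts $\mathrm{sym}$ and $\mathrm{skw}$ for its symmetric and skew-symmetric parts. The integral over $\Omega$ of an inner product of vectors is $(\cdot,\cdot)$, and that of matrices is $(\cdot\,;\cdot)$. The spaces $L^2_\sigma$ and $\V$ are the closures of the solenoidal test functions in $L^2$ and $H^1$. We shorten $L^p(0,T;X)$ to $L^p(X)$.

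The open ball of radius $r$ about $\bx$ is $B_r(\bx)$, and $\Hm^1$ is the one-dimensional Hausdorff measure. If $\bar\bd$ is the mean of $\bd$ on a ball $B$, we set
\[
\osc(\bd,B):=\frac1{|B|}\int_B|\bd-\bar\bd|\de\bx .
\]
Constants $C$ may change from line to line. Subsequences are not relabelled.

\section{Model and main result}\label{sec:model}
The unknowns are the director $\bd$, the layer function $\phi$, and the velocity $\bv$. With $\ba:=\nabla\phi$ and $\D:=(\nabla\bv)_{\mathrm{sym}}$, the equations of~\cite{EL} read
\begin{subequations}\label{sys}
\begin{align}
\partial_t\bd+(\bv\cdot\nabla)\bd-(\nabla\bv)_{\mathrm{skw}}\bd+\lambda\D\bd+2\kappa_1\gamma\D\ba+\gamma\bq&=0,\label{dir}\\
\partial_t\phi+(\bv\cdot\nabla)\phi+\lambda_pj&=0,\label{lay}\\
\partial_t\bv+(\bv\cdot\nabla)\bv+\nabla\pi-\di\f T^V-\nabla\bd^T\bq-\nabla\phi\,j&=\f g,\qquad\di\bv=0.\label{nav}
\end{align}
\end{subequations}
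Here $\bq$ and $j$ are the variational derivatives defined below. To write the viscous stress concisely, put $\tilde\alpha:=2\alpha_5+\lambda/\gamma-\lambda^2/\gamma$, $\tilde\tau:=2\tau_2-4\kappa_1^2\gamma$, and
\begin{align*}
Q:={}&\alpha_4|\D|^2+\tilde\alpha|\D\bd|^2+\tilde\tau|\D\ba|^2+4(\kappa_6-\kappa_1\lambda)\D\bd\cdot\D\ba\\
&+\alpha_1(\bd\cdot\D\bd)^2+\tau_1(\ba\cdot\D\ba)^2+2\kappa_2(\bd\cdot\D\ba)^2+2\kappa_3(\bd\cdot\D\bd)(\ba\cdot\D\ba)\\
&+4\kappa_4(\bd\cdot\D\ba)(\bd\cdot\D\bd)+4\kappa_5(\bd\cdot\D\ba)(\ba\cdot\D\ba).
\end{align*}
Then, with the derivative taken among symmetric matrices,
\begin{equation}\label{TV}
\f T^V:=\frac12\frac{\partial Q}{\partial\D}-\lambda(\bq\otimes\bd)_{\mathrm{sym}}+(\bq\otimes\bd)_{\mathrm{skw}}-2\kappa_1\gamma(\bq\otimes\ba)_{\mathrm{sym}} .
\end{equation}
This is the stress of~\cite{EL} after the corotational derivative of $\bd$ has been eliminated by~\eqref{dir}; see~\cite[Section~4.1]{EL}. We keep the assumptions made there:
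\begin{equation}\label{con}
\begin{gathered}
\lambda_p,\ \gamma,\ \alpha_1,\ \alpha_4,\ \tilde\alpha,\ \tau_1,\ \tilde\tau,\ \kappa_2>0,\\
4\kappa_3^2<\alpha_1\tau_1,\quad 8\kappa_4^2<\alpha_1\kappa_2,\quad 8\kappa_5^2<\kappa_2\tau_1,\quad 4(\kappa_6-\kappa_1\lambda)^2<\tilde\alpha\tilde\tau .
\end{gathered}
\end{equation}
By Young's inequality, they make $Q$ a positive definite quadratic form in
\[
\f Y:=(\D,\ \D\bd,\ \D\ba,\ \bd\cdot\D\bd,\ \bd\cdot\D\ba,\ \ba\cdot\D\ba).
\]
The initial values are $(\bd_0,\phi_0,\bv_0)$. On $\partial\Omega$, we prescribe $\bd=\bd_0$, $\phi=0$, $\nabla\phi=0$, and $\bv=0$.

\subsection{Free energy potential}
For positive constants $k_1,k_3,k_5,B_0,B_1,\eps_2$, the free energy is
\begin{align*}
\F(\bd,\phi)&:=\int_\Omega\Big(\frac{k_1}2(\di\bd)^2+\frac{k_3}2|\nabla\times\bd|^2+\frac{k_5}2(\Delta\phi)^2+G(\bd,\nabla\phi)\Big)\de\bx,\\
G(\bd,\ba)&:=\frac{B_0}2(|\ba|^2+\bd\cdot\ba-2)^2+\frac{B_1}2|\bd\times\ba|^2+\frac1{4\eps_2}(|\ba|^2-1)^2 .
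\end{align*}
With $k:=\min\{k_1,k_3\}$, we define a symmetric positive definite tensor $\A$ by
\[
W(\nabla\bd)=\frac12\nabla\bd:\A\nabla\bd:=\frac k2|\nabla\bd|^2+\frac{k_1-k}2(\di\bd)^2+\frac{k_3-k}2|\nabla\times\bd|^2 .
\]
The form $W$ differs from the first two terms of $\F$ by a multiple of the null Lagrangian $\tr((\nabla\bd)^2)-(\di\bd)^2$, whose integral depends only on the trace of $\bd$. The variational derivative with respect to $\phi$ is
\begin{equation}\label{jdef}
j:=k_5\Delta^2\phi-\di\partial_{\ba}G(\bd,\nabla\phi).
\end{equation}
The \emph{penalized problem} of~\cite{EL}, with $\eps_1=\eps^2$, consists of~\eqref{sys} with the energy $\F_\eps:=\F+(4\eps^2)^{-1}\int_\Omega(|\bd|^2-1)^2\de\bx$ and
\begin{equation}\label{qeps}
\bq=-\di(\A\nabla\bd)+\partial_{\bd}G(\bd,\nabla\phi)+\eps^{-2}(|\bd|^2-1)\bd .
\end{equation}
In the \emph{constrained problem}, the last term becomes a Lagrange multiplier. Thus~\eqref{qeps} is replaced by
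\begin{equation}\label{qdef}
|\bd|=1,\qquad\bd\times\bq=\bd\times\big(-\di(\A\nabla\bd)+\partial_{\bd}G(\bd,\nabla\phi)\big).
\end{equation}
The remaining component of $\bq$ is fixed by~\eqref{dir}, which gives $\gamma\,\bq\cdot\bd=-\lambda\,\bd\cdot\D\bd-2\kappa_1\gamma\,\bd\cdot\D\ba$.

\begin{rem}
The parameter $\eps_2$ stays fixed. Under the present boundary conditions, it cannot tend to zero with bounded energy. A limit $\phi\in H^2_0$ would satisfy $|\nabla\phi|=1$, although $|\nabla\phi|\in H^1_0$.
\end{rem}

\subsection{Existence of weak solutions}
We use the weak formulation of~\cite[Definition~2.2]{EL}, supplemented by the weak form of~\eqref{qdef}.

\begin{defi}[Weak solution]\label{def}
A weak solution to the constrained problem consists of functions
\begin{align*}
\bd&\in L^\infty(H^1)\cap W^{1,2}(L^{3/2}),&\phi&\in L^\infty(H^2_0)\cap L^2(H^4)\cap W^{1,2}(L^2),\\
\bv&\in\mathcal C_w([0,T];L^2_\sigma)\cap L^2(\V),&\bq&\in L^2(L^2)
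\end{align*}
with the following properties. The initial values are attained, $\bd(t)-\bd_0\in H^1_0$, and $|\bd|=1$ almost everywhere. Equations~\eqref{dir} and~\eqref{lay} hold almost everywhere. Finally,
\begin{align}
\int_0^T\Big(\big(\A\nabla\bd;\nabla(\bd\times\f\psi)\big)+\big(\partial_{\bd}G(\bd,\nabla\phi)-\bq,\bd\times\f\psi\big)\Big)\de t&=0,\label{weakq}\\
\int_0^T\Big(-(\bv,\partial_t\f\Phi)+\big((\bv\cdot\nabla)\bv-\nabla\bd^T\bq-\nabla\phi\,j,\f\Phi\big)+(\f T^V;\nabla\f\Phi)-\langle\f g,\f\Phi\rangle\Big)\de t&=0\label{weakv}
\end{align}
for all $\f\psi,\f\Phi\in\mathcal C_c^\infty(\Omega\times(0,T);\R^3)$ with $\di\f\Phi=0$.
\end{defi}

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Assume~\eqref{con}. For all $(\bd_0,\phi_0,\bv_0)\in H^1(\Omega;\Sp)\times H^2_0\times L^2_\sigma$ and $\f g\in L^2((\V)^*)$, the constrained problem has a weak solution in the sense of Definition~\ref{def}. For almost every $t$, it satisfies
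\begin{multline}\label{energy}
\frac12\|\bv(t)\|_{L^2}^2+\F(\bd(t),\phi(t))+\int_0^t\!\!\int_\Omega\big(\gamma|\bq|^2+\lambda_pj^2+Q\big)\de\bx\de s\\
\le\frac12\|\bv_0\|_{L^2}^2+\F(\bd_0,\phi_0)+\int_0^t\langle\f g,\bv\rangle\de s .
\end{multline}
Moreover, for almost every $t$, there is a relatively closed set $\Sigma_t\subset\Omega$ with $\Hm^1(\Sigma_t)\le C$ and $\bd(t)\in H^2_{\mathrm{loc}}(\Omega\setminus\Sigma_t)$.
\end{theorem}

The proof shows more: every sequence of penalized solutions as in Section~\ref{sec:apriori} has a subsequence that converges to such a solution.

\section{Preliminaries}\label{sec:pre}
Nothing in this section depends on time, and $W$ may be any positive definite quadratic form on $\R^{3\times3}$. For $\eps>0$ and an $\R^3$-valued map $\bd$ of class $H^2$, we set
\[
\beta:=\frac{|\bd|^2-1}{\eps^2},\qquad e:=W(\nabla\bd)+\frac{\eps^2\beta^2}4,\qquad\bh:=-\di(\A\nabla\bd)+\beta\bd,\qquad\f S:=e\f I-\nabla\bd^T\A\nabla\bd .
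\]
A direct computation gives
\begin{equation}\label{stress}
\di\f S=\nabla\bd^T\bh,\qquad|\f S|\le Ce,\qquad\tr\f S=3e-2W(\nabla\bd)\ge e .
\end{equation}
The quantity
\[
E(B_r):=\frac1r\int_{B_r}e\de\bx+r\int_{B_r}|\bh|^2\de\bx
\]
is invariant when lengths and $\eps$ are rescaled by the same factor.

\subsection{Local inequalities}
We call a ball \emph{regular} if $|\bd-\bn|\le\delta_0$ on it for some constant $\bn\in\Sp$, and \emph{irregular} otherwise. The number $\delta_0\in(0,1/2]$ depends only on $W$ and is fixed in the next proof. A ball that contains an irregular ball is irregular.

\begin{lem}\label{lem:H2}
Let $\bd\in H^2(B_r)$.
\begin{enumerate}
\item[(i)] We have $r\int_{B_{r/2}}|\nabla^2\bd|^2\le C(1+r^2/\eps^2)E(B_r)$.
\item[(ii)] If $B_r$ is regular, then $r\int_{B_{r/2}}(|\nabla^2\bd|^2+\beta^2)\le CE(B_r)$.
\item[(iii)] If $\eps\le r\le N\eps$ and $E(B_r)$ is sufficiently small in terms of $N$, then $B_{r/2}$ is regular.
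\end{enumerate}
\end{lem}

\begin{proof}
Let $r=1$, and let $\eta\in\mathcal C_c^\infty(B_1)$ equal one on $B_{1/2}$. We differentiate the definition of $\bh$ and test with $\eta^2\partial_i\bd$. Since $\partial_i(\beta\bd)\cdot\partial_i\bd\ge\beta|\partial_i\bd|^2$, Young's inequality yields
\begin{equation}\label{cacc}
\int\eta^2|\nabla^2\bd|^2\le C\int\big(|\nabla\eta|^2|\nabla\bd|^2+\eta^2|\bh|^2+\eta^2\beta_-|\nabla\bd|^2\big).
\end{equation}
The negative part $\beta_-$ is at most $\eps^{-2}$, which gives~(i).

On a regular ball, $|\bd|\ge1/2$ and hence $|\beta|\le C(|\nabla^2\bd|+|\bh|)$. By Young's inequality, we may therefore replace $\beta_-|\nabla\bd|^2$ in~\eqref{cacc} by $|\nabla\bd|^4$. From the identity
$\int\eta^2|\nabla\bd|^4=-\int(\bd-\bn)\cdot\di(\eta^2|\nabla\bd|^2\nabla\bd)$,
we get
\[
\int\eta^2|\nabla\bd|^4\le C\delta_0^2\int\big(\eta^2|\nabla^2\bd|^2+|\nabla\eta|^2|\nabla\bd|^2\big).
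\]
For small $\delta_0$, the second derivatives can be absorbed, and~(ii) follows.

In the situation of~(iii), part~(i) and Sobolev's embedding show that $\bd$ differs from its mean on $B_{1/2}$ by at most $CNE(B_1)^{1/2}$. This mean is close to $\Sp$, because $\||\bd|-1\|_{L^2(B_1)}^2\le4E(B_1)$.
\end{proof}

The next lemma says that sets of small length carry little energy.

\begin{lem}\label{lem:content}
There is $\alpha>0$ with the following property. Let $K\subset\Omega$ be compact, and let $\bd\in H^2(\Omega)$ satisfy $\int_\Omega e\le M$ and $\|\bh\|_{L^2}\le\Lambda$. If $Z$ is a finite union of balls whose radii sum to $\ell$, then
\[
\int_{Z\cap K}e\de\bx\le C(K,M,\Lambda)\,\ell^\alpha .
\]
\end{lem}

\begin{proof}
We may assume that each ball meets $K$ and that $2\sqrt\ell<\min\{1,\dist(K,\partial\Omega)\}$. Whenever two closed balls meet, replace them by a ball that contains both and whose radius is the sum of their radii. Between these finitely many mergers, dilate all balls about their centres according to $\mathrm dr/\mathrm ds=r$. The union increases with $s$. Up to $s_1:=\frac12\log(1/\ell)$, the radii sum to at most $\sqrt\ell$, so the balls stay in $\Omega$.

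By~\eqref{stress} and the divergence theorem,
\[
\int_{B_r}e\le\int_{B_r}\tr\f S\le Cr\int_{\partial B_r}e+r\int_{B_r}|\nabla\bd||\bh| .
\]
The energy $m(s)$ of the union thus satisfies $m\le C_1m'+C\sqrt\ell$ between mergers, where $C_1\ge1$ depends only on $W$. At a merger, $m$ does not decrease. Hence $m(0)\le M\exp(-s_1/C_1)+C\sqrt\ell$, and we can take $\alpha=1/(2C_1)$.
\end{proof}

\subsection{Regularity for small energy}
\begin{theorem}\label{thm:eps}
There are $\theta_0,C>0$, depending only on $W$, such that for all $\eps,r>0$ and $\bd\in H^2(B_r)$,
\[
E(B_r)\le\theta_0\quad\Longrightarrow\quad r\int_{B_{r/8}}|\nabla^2\bd|^2\de\bx\le CE(B_r).
\]
\end{theorem}

We shall normalize the energy by the smallest density that occurs around an irregular ball. After a blow-up, the concentration set has density at least one and cannot end. A strand of density less than two then cannot turn back either, and this leads to a contradiction on small scales. Two lemmata make this precise.

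\begin{lem}[Blow-up]\label{lem:blow}
Let $U$ be an open ball or half-space, and let $\theta_n,\eps_n\to0$ be positive. Let $\bd_n$ be $H^2$-maps whose domains contain each compact subset of $U$ for large $n$. Assume that the measures $\mu_n:=\theta_n^{-1}e_n\de\bx$ are locally bounded in $U$ and that $\theta_n^{-1/2}\bh_n\to0$ in $L^2_{\mathrm{loc}}(U)$. Then, along a subsequence, $\mu_n\stackrel*\rightharpoonup\mu$, and there is a relatively closed set $\Sigma\subset U$ with the following properties.
\begin{enumerate}
\item[(a)] A ball $B\Subset U$ is irregular for large $n$ if $B\cap\Sigma\ne\emptyset$, and regular for large $n$ if $\overline B\cap\Sigma=\emptyset$.
\item[(b)] We have $\mu=w\de\bx+\nu$, with $w\ge0$ smooth and $\nu\ge0$ supported in $\Sigma$. There is a matrix-valued measure $\f M$ with $\di\f M=0$, $|\f M|\le C\nu$, and $\tr\f M\ge\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
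Locally, $\|\nabla\bd_n\|_{L^2}\le C\theta_n^{1/2}$ and $\||\bd_n|^2-1\|_{L^2}\le C\eps_n\theta_n^{1/2}$. By Poincar\'e's inequality, there are unit vectors $\bn_n$ for which $\bu_n:=\theta_n^{-1/2}(\bd_n-\bn_n)$ is bounded in $H^1_{\mathrm{loc}}$. We may assume $\bn_n\to\bn$ and $\bu_n\rightharpoonup\bu$. Since
\[
2\bn_n\cdot\bu_n+\theta_n^{1/2}|\bu_n|^2=\theta_n^{-1/2}(|\bd_n|^2-1)\to0,
\]
we have $\bn\cdot\bu=0$. For a test function $\f\psi$, the penalization drops out of
\[
\int\A\nabla\bu_n:\nabla(\bd_n\times\f\psi)=\theta_n^{-1/2}\int\bh_n\cdot(\bd_n\times\f\psi).
\]
As $\bd_n\to\bn$ strongly in $H^1_{\mathrm{loc}}$, it follows that $\bn\times\di(\A\nabla\bu)=0$. This is a strongly elliptic system with constant coefficients for a map into $\bn^\perp$, so $\bu$ is smooth. The matrix $\f S_0:=W(\nabla\bu)\f I-\nabla\bu^T\A\nabla\bu$ has divergence $-\nabla\bu^T\di(\A\nabla\bu)=0$.

Put $\f w_n:=\bu_n-\bu$ and $p_n:=\eps_n^2\beta_n^2/(4\theta_n)$. Let $\nu$ and $\f M$ be the weak$^*$ limits of
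\[
W(\nabla\f w_n)+p_n\qquad\text{and}\qquad\big(W(\nabla\f w_n)+p_n\big)\f I-\nabla\f w_n^T\A\nabla\f w_n .
\]
Then $|\f M|\le C\nu$ and $\tr\f M\ge\nu$. Expanding the quadratic terms shows that $\mu=W(\nabla\bu)\de\bx+\nu$ and $\theta_n^{-1}\f S_n\stackrel*\rightharpoonup\f S_0+\f M$. By~\eqref{stress}, $\theta_n^{-1}\di\f S_n\to0$ in $L^1_{\mathrm{loc}}$, so $\di\f M=0$.

By a diagonal argument, each ball $B\Subset U$ with rational centre and radius is either eventually regular or eventually irregular. Let $U\setminus\Sigma$ be the union of the former. The first half of~(a) is then clear. By Lemma~\ref{lem:H2}(ii), $\bu_n$ is bounded in $H^2_{\mathrm{loc}}(U\setminus\Sigma)$ and $p_n\to0$ in $L^1_{\mathrm{loc}}(U\setminus\Sigma)$. Hence $\nu$ vanishes on $U\setminus\Sigma$, and $\bd_n\to\bn$ locally uniformly there. This completes both~(a) and~(b).
\end{proof}

\begin{lem}[Two points on a level set]\label{lem:two}
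In Lemma~\ref{lem:blow}, let either $U=B_1(0)$ and $f(\bx)=|\bx|$, or $U=\{f>0\}$ with $f$ affine and $|\nabla f|=1$. Assume that, for every $s\in f(U)$, the number $m(s):=\mu(U\cap\{f<s\})$ is finite and the set $\Sigma\cap\{f\le s\}$ is compact. Assume also that
\begin{equation}\label{dens}
\liminf_{r\to0}\frac{\mu(\overline B_r(\by))}{2r}\ge1\qquad\text{for all }\by\in\Sigma .
\end{equation}
If $m$ is differentiable at $s\in f(U)$ and $\Sigma\cap\{f<s\}\neq\emptyset$, then
\[
2\le\#\big(\Sigma\cap\{f=s\}\big)\le m'(s).
\]
\end{lem}

\begin{proof}
Small balls of radius $r$ about distinct points of $\Sigma\cap\{f=s\}$ are disjoint. They lie in $\{|f-s|\le r\}$, which has measure $2rm'(s)+o(r)$. With~\eqref{dens}, this gives the upper bound.

Suppose that $\Sigma\cap\{f=s\}\subset\{\by\}$. Let $\chi\ge0$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Since $\Sigma\cap\{f\le s+r\}$ is compact, we may test $\di\f M=0$ with $\chi((f-s)/r)(\bx-\by)$. This gives
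\[
\nu(\{f<s\})\le\frac Cr\int_{\{s\le f<s+r\}}|\bx-\by|\de\nu .
\]
The set of integration has measure $O(r)$, and its intersection with $\Sigma$ lies in any given neighbourhood of $\by$ for small $r$. Hence $\nu(\{f<s\})=0$. So $\mu$ has a smooth density on $\{f<s\}$, which contradicts~\eqref{dens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Call a ball $B_r(\bx)$ in the domain of $\bd$ \emph{admissible} if $r\ge\eps$ and $B_{r/4}(\bx)$ is irregular. By Lemma~\ref{lem:H2}(i) and~(ii), it suffices to bound $E$ from below on admissible balls. Suppose instead that there are maps $\bd_n$, defined on admissible balls, with $E\le1/n$.

\emph{Step 1: a ball of almost minimal density.}
Rescale the $n$th ball to radius $1/n$, so that $\|\bh_n\|_{L^2}\le1$. Let $\theta_n$ be the infimum of
\[
\Theta(B_r(\bx)):=\frac1{2r}\int_{B_r(\bx)}e_n+\sqrt r
\]
over its admissible subballs. Then $\theta_n\ge\sqrt{\eps_n}>0$ and $\theta_n\to0$. Choose an admissible ball with $\Theta\le(1+1/n)\theta_n$. Its radius is at most $4\theta_n^2$. We rescale it to $B_1=B_1(0)$, keep the names $\bd_n$ and $\eps_n$, and put $\mu_n:=\theta_n^{-1}e_n\de\bx$. Now $\|\bh_n\|_{L^2(B_1)}\le2\theta_n$, $\mu_n(B_1)\le2+2/n$, and
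\begin{equation}\label{lower}
\mu_n(B_r(\bx))\ge2r(1-2\sqrt r)\qquad\text{for all admissible }B_r(\bx)\subset B_1 .
\end{equation}
Since $\eps_n\le1$ and $B_{1/4}$ is irregular, Lemma~\ref{lem:H2}(iii) forces $\eps_n\to0$. We apply Lemma~\ref{lem:blow} on $B_1$. Then $\mu(B_1)\le2$, the set $\Sigma$ meets $\overline B_{1/4}$, and~\eqref{lower} implies~\eqref{dens}.

\emph{Step 2: a strand of density less than two.}
Fix a countable base of the topology of $B_1$ consisting of balls $V\Subset B_1$ with $\mu(\partial V)=0$. Let $m(s):=\mu(B_s)$ and $m_V(s):=\mu(V\cap B_s)$. Since $\int_{1/4}^1m'\le2$, there is $s\in(1/4,1)$ at which all these functions are differentiable and $m'(s)\le8/3$. By Lemma~\ref{lem:two}, $\Sigma\cap\partial B_s$ consists of exactly two points. Surround them by balls of the base with disjoint closures. One of these balls, $V$, and the point $\by\in V$ satisfy
\[
\Sigma\cap\partial B_s\cap\overline V=\{\by\},\qquad m_V'(s)\le\tfrac43 .
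\]
Choose a small $t_0>0$ such that $|m_V(s+t)-m_V(s)|\le\frac75|t|$ for $|t|\le2t_0$. Given $\tau\in(0,t_0)$, let $s_n$ maximize
\[
F_n(t):=\mu_n(V\cap B_t)-\tfrac32t\qquad\text{on }[s-\tau,s+t_0].
\]
With $F:=m_V(s)-\frac32s$, weak$^*$ convergence gives
\[
\liminf_{n\to\infty}F_n(s-\tau)\ge F+\frac\tau{10},\qquad\limsup_{n\to\infty}\ \max_{[s-\tau/20,\,s+t_0]}F_n\le F+\frac{3\tau}{40}.
\]
Thus $s_n\le s-\tau/20$ for large $n$. For large $n$, we also know that $\eps_n\le\tau/40$ and that $B_{\tau/40}(\by)$ is irregular. Along a diagonal subsequence, these three facts hold with $\tau=\tau_n\to0$. By maximality,
\begin{equation}\label{sun}
\mu_n\big(V\cap(B_{s_n+t}\setminus B_{s_n})\big)\le\tfrac32t\qquad\text{for all }0<t\le t_0 .
\end{equation}

\emph{Step 3: the irregular ball closest to the sphere.}
Call $\rho\in[\eps_n,\tau_n]$ \emph{critical} if $B_\rho(\bx)$ is irregular for some $\bx\in V$ with $|\bx|=s_n+2\rho$. The radius $(s-s_n)/2$ is critical, with $\bx=\by$. Choose a critical $\rho_n$ that is less than twice the infimum of all critical radii, and let $\bx_n$ be a corresponding centre.

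By Lemma~\ref{lem:blow}(a), every accumulation point of $(\bx_n)$ lies in $\Sigma\cap\partial B_s\cap\overline V$. Hence $\bx_n\to\by$. In particular, $B_{2\rho_n}(\bx_n)\subset V$ for large $n$, and~\eqref{sun} gives $E(B_{2\rho_n}(\bx_n))\to0$. By Lemma~\ref{lem:H2}(iii), $\eps_n/\rho_n\to0$.

\emph{Step 4: the second blow-up.}
Consider the maps $\bz\mapsto\bd_n(\bx_n+\rho_n\bz)$. Locally uniformly,
\[
\frac{|\bx_n+\rho_n\bz|-s_n}{\rho_n}\to f(\bz):=2+\bz\cdot\frac{\by}{|\by|}.
\]
By~\eqref{sun}, Lemma~\ref{lem:blow} applies on $\tilde U:=\{f>0\}$ with the same $\theta_n$. Denote the resulting objects by $\tilde\mu$ and $\tilde\Sigma$. From~\eqref{sun} and~\eqref{lower}, we obtain
\begin{equation}\label{second}
\tilde m(t):=\tilde\mu(\{0<f<t\})\le\tfrac32t,\qquad\tilde\mu(\overline B_r(\bz))\ge2r\quad\text{for }\bz\in\tilde\Sigma,\ 0<r<f(\bz).
\end{equation}
The set $\tilde\Sigma$ meets $\overline B_1(0)$, so it contains a point with $f\le3$.

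On the other hand, it contains no point $\bz$ with $f(\bz)<1$. For such a point, define $\rho_n'$ by $|\bx_n+\rho_n\bz|=s_n+2\rho_n'$. Then $\rho_n'/\rho_n\to f(\bz)/2\in(0,1/2)$, and $\rho_n'$ is critical for large $n$ by Lemma~\ref{lem:blow}(a). This contradicts the choice of $\rho_n$.

Using~\eqref{second} with $r=1/2$, we conclude that each set $\tilde\Sigma\cap\{f\le t\}$ is bounded, and hence compact. Lemma~\ref{lem:two} now gives $\tilde m'\ge2$ almost everywhere on $(3,\infty)$. Therefore $2(t-3)\le\frac32t$ for all $t>3$, which is false for $t>12$.
\end{proof}

\begin{cor}\label{cor:ell}
Let $\eps_n\to0$, and let $\bd_n\in H^2(\Omega)$ satisfy $\int_\Omega e_n\le M$, $\bd_n\to\bd$ in $L^2$, and $\bh_n\rightharpoonup\bh$ in $L^2$. Then there is a relatively closed set $\Sigma\subset\Omega$ with $\Hm^1(\Sigma)\le CM$ such that a subsequence is bounded in $H^2_{\mathrm{loc}}(\Omega\setminus\Sigma)$. Along it, $\nabla\bd_n\to\nabla\bd$ in $L^1(\Omega)$. Moreover, $|\bd|=1$ and
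\begin{equation}\label{torque}
\big(\A\nabla\bd;\nabla(\bd\times\f\psi)\big)=(\bh,\bd\times\f\psi)\qquad\text{for all }\f\psi\in\mathcal C_c^\infty(\Omega;\R^3).
\end{equation}
\end{cor}

\begin{proof}
The energy bound gives $|\bd|=1$. Let $e_n\de\bx\stackrel*\rightharpoonup\mu$, and choose $r_0>0$ with $r_0\sup_n\|\bh_n\|_{L^2}^2\le\theta_0/2$. Let $\Sigma$ be the set of $\bx\in\Omega$ such that $\mu(\overline B_r(\bx))\ge\theta_0r/2$ for all $r<\min\{r_0,\dist(\bx,\partial\Omega)\}$. This set is relatively closed, and Vitali's covering lemma gives $\Hm^1(\Sigma)\le CM$.

Theorem~\ref{thm:eps} provides the $H^2$-bound near every other point. Hence $\bd_n\to\bd$ in $H^1_{\mathrm{loc}}(\Omega\setminus\Sigma)$. As $\Sigma$ is a Lebesgue null set and $\nabla\bd_n$ is bounded in $L^2$, the gradients converge in $L^1(\Omega)$. Testing the definition of $\bh_n$ with $\bd_n\times\f\psi$ proves~\eqref{torque} for $\f\psi$ supported away from $\Sigma$.

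Sets of finite $\Hm^1$-measure in $\R^3$ have zero $2$-capacity~\cite[Section~4.7.2]{EG}. For general $\f\psi$, there are thus smooth functions $0\le\zeta_i\le1$, equal to one near the compact set $\Sigma\cap\operatorname{supp}\f\psi$, that tend to zero in $H^1$. Since $\bd$ is bounded, $\bd\times(1-\zeta_i)\f\psi\to\bd\times\f\psi$ in $H^1$, and~\eqref{torque} follows.
\end{proof}

\subsection{Solenoidal cut-off functions}
Scalar cut-off functions are not admissible in the momentum equation, and the correction of their divergence must be small in $L^\infty$, because the force is only bounded in $L^1$. We achieve this with cut-off functions that are constant in the direction of the test vector.

\begin{lem}\label{lem:cut}
Let $\bb\in\Sp$, let $L\ge2$ be an integer, let $R>0$, and put $r_*:=4^{-L^4}R$. Suppose that, for each $r\in[r_*,R]$, the set $X\subset\R^3$ can be covered by at most $N/r$ balls of radius $r$. Then there are a smooth function $0\le\eta\le1$, sets $Z_1,\dots,Z_{L^4}$, and an operator $\mathcal T\psi=\sum_i\psi(\bx_i)\f\Phi_i$, given by finitely many points $\bx_i$ and smooth solenoidal fields $\f\Phi_i$, with the following properties.
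\begin{enumerate}
\item[(a)] The functions $\eta$ and $\f\Phi_i$ are supported in the $3R$-neighbourhood of $X$, which has volume at most $CR^2$. Moreover, $|\nabla\eta|\le C/r_*$.
\item[(b)] Each $Z_k$ is a finite union of balls whose radii sum to at most $CL^{-1/2}$, and $1-\eta\le L^{-4}\sum_k1_{Z_k}$ on $X$.
\item[(c)] For smooth $\psi$ with $|\psi|\le1$,
\begin{gather*}
|\mathcal T\psi|\le C,\qquad|\nabla\mathcal T\psi|\le C/r_*,\qquad\|\nabla\mathcal T\psi\|_{L^2}\le C/L,\\
|\mathcal T\psi-\eta\psi\bb|\le C\big(L^{-1/8}+R\|\nabla\psi\|_{L^\infty}\big).
\end{gather*}
\end{enumerate}
The constant $C$ depends only on $N$.
\end{lem}

\begin{proof}
Fix $k\in\{1,\dots,L^4\}$ and let $r=r_k:=2^{-k}R$. Note that $r/L\ge r_*$. Consider the open cubes $P$ of side $3r$ with centres $\bx_P\in r\mathbb Z^3$, and a subordinate smooth partition of unity $\chi_P$ with $|\nabla^i\chi_P|\le Cr^{-i}$ for $i=1,2$. Cover $X$ by at most $NL/r$ balls of radius $r/L$. At most $CL^{-1/2}/r$ cubes meet more than $L^{3/2}$ of these balls. Let $Z_k$ be the union of the balls circumscribed about those cubes. Call the remaining cubes \emph{active} if they meet $X$.

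For an active cube $P$, project the small balls that meet it onto the plane $\bb^\perp$. There is a smooth function $0\le\zeta_P\le1$ on this plane that equals one on the projections, satisfies $|\nabla\zeta_P|\le CL/r$, and has a support of area at most $CL^{-1/2}r^2$. Extend it constantly in the direction $\bb$. Then
\[
g_P:=\di(\chi_P\zeta_P\bb)=\zeta_P\,\bb\cdot\nabla\chi_P
\]
belongs to $\mathcal C_c^\infty(P)$ and has mean zero. After scaling to $r=1$, it satisfies $\|g_P\|_{L^4}\le CL^{-1/8}$ and $\|g_P\|_{W^{1,4}}\le CL$.

Bogovskii's right inverse of the divergence on a cube maps test functions of mean zero to test functions, and is bounded from $L^4$ to $W^{1,4}$ and from $W^{1,4}_0$ to $W^{2,4}$; see~\cite[Section~III.3]{galdi}. Together with $W^{1,4}\hookrightarrow L^\infty$, it gives $\f w_P\in\mathcal C_c^\infty(P;\R^3)$ with
\[
\di\f w_P=g_P,\qquad|\f w_P|\le CL^{-1/8},\qquad|\nabla\f w_P|\le CL/r .
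\]
Summing over the active cubes, we put
\[
\eta_k:=\sum_P\chi_P\zeta_P,\qquad\mathcal T_k\psi:=\sum_P\psi(\bx_P)(\chi_P\zeta_P\bb-\f w_P).
\]
Then $0\le\eta_k\le1$, and $\eta_k=1$ on $X\setminus Z_k$. Since the cubes have bounded overlap, $\eta_k$ and $\mathcal T_k$ obey the pointwise bounds in~(a) and~(c). More precisely, $|\nabla\mathcal T_k\psi|\le CLr_k^{-1}1_{X_k}$, where $X_k$ is the union of the active cubes and $|X_k|\le Cr_k^2$.

Let $\eta$ and $\mathcal T$ be the averages of $\eta_k$ and $\mathcal T_k$ over $k$. Only the $L^2$-bound remains to be checked:
\[
\|\nabla\mathcal T\psi\|_{L^2}^2\le CL^{-6}\sum_{k,l=1}^{L^4}\frac{\min\{r_k,r_l\}^2}{r_kr_l}=CL^{-6}\sum_{k,l=1}^{L^4}2^{-|k-l|}\le CL^{-2}.\qedhere
\]
\end{proof}

\section{Singular limit and proof of the main result}\label{sec:limit}
We first collect the estimates for the penalized problem that are uniform in $\eps$. We then identify the limits of the variational derivative and of the elastic force. All other terms are handled by standard compactness arguments.

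\subsection{Approximate solutions and a priori estimates}\label{sec:apriori}
\begin{theorem}[Emmrich and Lasarzik]\label{thm:EL}
Assume~\eqref{con}. Let $\eps>0$, let $\bd_0\in H^1(\Omega;\R^3)$ have a trace in $H^{3/2}(\partial\Omega)$, and let $\phi_0,\bv_0,\f g$ be as in Theorem~\ref{thm:main}. Then there are
\begin{gather*}
\bd\in L^\infty(H^1)\cap L^2(H^2)\cap W^{1,4/3}(L^2),\qquad\phi\in L^\infty(H^2_0)\cap L^2(H^4)\cap W^{1,2}(L^2),\\
\bv\in\mathcal C_w([0,T];L^2_\sigma)\cap L^2(\V)
\end{gather*}
that attain the initial and boundary values and satisfy~\eqref{dir}, \eqref{lay}, \eqref{qeps}, and~\eqref{weakv}. They satisfy~\eqref{energy} for almost every $t$, with $\F_\eps$ in place of $\F$.
\end{theorem}

This is~\cite[Theorem~2.3]{EL}. The energy inequality is not displayed in that theorem. It follows from the energy identity of the Galerkin scheme~\cite[Lemma~4.1]{EL} and the convergences in~\cite[Lemma~4.6, Remark~4.7, Lemma~4.8]{EL} by weak lower semicontinuity, since $Q$ is convex in $\f Y$.

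Now let the data be those of Theorem~\ref{thm:main}, and let $\eps_n\to0$. Choose $\bd_{0,n}$ with traces in $H^{3/2}(\partial\Omega)$ such that
\[
\bd_{0,n}\to\bd_0\quad\text{in }H^1,\qquad\eps_n^{-1}\big\||\bd_{0,n}|^2-1\big\|_{L^2}\to0 .
\]
For example, any $\bd_{0,n}\in\mathcal C^\infty(\overline\Omega;\R^3)$ with $\|\bd_{0,n}-\bd_0\|_{H^1}\le\eps_n^2$ will do. Then $\F_{\eps_n}(\bd_{0,n},\phi_0)\to\F(\bd_0,\phi_0)$. Let $(\bd_n,\phi_n,\bv_n)$ be any solution as in Theorem~\ref{thm:EL} for $\eps_n$ and $\bd_{0,n}$. All quantities formed from it carry the index $n$.

\begin{lem}[A priori estimates]\label{lem:apriori}
The sequences $\bd_n$, $\phi_n$, and $\bv_n$ are bounded in $L^\infty(H^1)$, in $L^\infty(H^2_0)\cap L^2(H^3)\cap W^{1,2}(L^2)$, and in $L^\infty(L^2)\cap L^2(\V)$, respectively. The sequences $j_n$ and $\f Y_n$ are bounded in $L^2(L^2)$. There is $M$ such that
\begin{equation}\label{H1}
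\|e_n\|_{L^\infty(L^1)}+\|\bh_n\|_{L^2(L^2)}+\|\bq_n\|_{L^2(L^2)}+\|\partial_t\bd_n\|_{L^2(L^{3/2})}\le M
\end{equation}
and, for all solenoidal $\f\Phi\in\mathcal C_c^\infty(\Omega\times(0,T);\R^3)$,
\begin{equation}\label{H2}
\Big|\int_0^T(\nabla\bd_n^T\bq_n,\f\Phi)\de t\Big|\le M\big(\|\partial_t\f\Phi\|_{L^\infty(L^{6/5})}+\|\nabla\f\Phi\|_{L^\infty(L^2)}+\eps_n\|\nabla\f\Phi\|_{L^\infty(L^\infty)}\big).
\end{equation}
\end{lem}

\begin{proof}
The integral of the null Lagrangian is the same for $\bd_n(t)$ and $\bd_{0,n}$. The energy inequality, together with the inequalities of Korn, Poincar\'e, and Young, therefore bounds $e_n$, $\bd_n$, $\bv_n$, $\bq_n$, $j_n$, and $\f Y_n$ as claimed, and $\phi_n$ in $L^\infty(H^2_0)$. The bounds on the time derivatives follow from~\eqref{dir}, \eqref{lay}, and $H^1\hookrightarrow L^6$.

The first derivatives of $G$ are cubic polynomials, so they are bounded in $L^\infty(L^2)$ along the sequence. This gives the bound on $\bh_n=\bq_n-\partial_{\bd}G(\bd_n,\ba_n)$. By~\eqref{jdef}, it also bounds $\Delta^2\phi_n$ in $L^2(H^{-1})$. The solution operator of the clamped biharmonic problem is bounded from $H^{-2}$ to $H^2$ and from $L^2$ to $H^4$~\cite[Corollary~2.21]{GGS}. By interpolation, $\phi_n$ is bounded in $L^2(H^3)$. Agmon's inequality $\|\ba_n\|_{L^\infty}^2\le C\|\phi_n\|_{H^2}\|\phi_n\|_{H^3}$ then bounds $\ba_n$ in $L^4(L^\infty)$.

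By~\eqref{TV},
\[
|\f T^V_n|\le C(1+|\ba_n|^2)(|\f Y_n|+|\bq_n|)+C\big||\bd_n|^2-1\big|\,(|\f Y_n|+|\bq_n|).
\]
The first summand is bounded in $L^1(L^2)$, and the second is $O(\eps_n)$ in $L^1(L^1)$. Furthermore, $\bv_n$ is bounded in $L^1(L^6)$, $\bv_n\otimes\bv_n$ in $L^1(L^2)$, and $\nabla\phi_n\,j_n$ in $L^1(L^{6/5})$. Inserting these bounds into~\eqref{weakv} gives~\eqref{H2}.
\end{proof}

By the Aubin--Lions--Simon lemma and weak compactness, we may assume that
\begin{equation}\label{H3}
\bd_n\to\bd\quad\text{in }\mathcal C([0,T];L^4),\qquad\bq_n\rightharpoonup\bq,\quad\bh_n\rightharpoonup\bh\quad\text{in }L^2(L^2).
\end{equation}
Then $\bd\in L^\infty(H^1)$ and $|\bd|=1$. The next two subsections use only~\eqref{H1}--\eqref{H3} and $\bd_n\in L^2(H^2)$.

\subsection{Convergence of the variational derivative}
\begin{lem}\label{lem:var}
We have $\nabla\bd_n\to\nabla\bd$ in $L^1(L^1)$, and
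\[
\int_0^T\big(\A\nabla\bd;\nabla(\bd\times\f\psi)\big)\de t=\int_0^T(\bh,\bd\times\f\psi)\de t\qquad\text{for all }\f\psi\in\mathcal C_c^\infty(\Omega\times(0,T);\R^3).
\]
For almost every $t$, there is a set $\Sigma_t$ as in Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
The functions of time
\[
b_n:=\|\nabla\bd_n-\nabla\bd\|_{L^1}+\big|\big(\A\nabla\bd;\nabla(\bd\times\f\psi)\big)-(\bh_n,\bd\times\f\psi)\big|
\]
are bounded in $L^2(0,T)$. Fix $\Lambda>0$. For almost every $t$, Corollary~\ref{cor:ell} shows that each subsequence with $\|\bh_n(t)\|_{L^2}\le\Lambda$ has a further subsequence with $b_n(t)\to0$. Hence $b_n1_{\{\|\bh_n\|_{L^2}\le\Lambda\}}\to0$ almost everywhere, and thus in $L^1(0,T)$. The remaining times have measure at most $M^2/\Lambda^2$, so they contribute at most $C/\Lambda$ to $\int_0^Tb_n$. Letting $\Lambda\to\infty$ gives $b_n\to0$ in $L^1(0,T)$, which proves the first two claims.

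By Fatou's lemma, $\liminf_n\|\bh_n(t)\|_{L^2}<\infty$ for almost every $t$. Corollary~\ref{cor:ell} then provides $\Sigma_t$.
\end{proof}

\subsection{Convergence of the elastic force}
The momentum equation cannot be treated one time slice at a time, since~\eqref{H2} involves $\partial_t\f\Phi$. We therefore sort the concentrations by their thickness. Those of thickness about $\ell$ move very little during a time $\ell^{3/2}$, which is long enough for Lemma~\ref{lem:cut} to be useful. The resulting errors are summable over all thicknesses.

\begin{prop}\label{prop:force}
We have $\nabla\bd_n^T\bq_n\to\nabla\bd^T\bq$ in the sense of distributions on $\Omega\times(0,T)$.
\end{prop}

\begin{proof}
Fix $\bb\in\Sp$, a compact set $K\subset\Omega$, and $\psi\in\mathcal C_c^\infty(\Omega\times(0,T))$ with $|\psi|\le1$ and support in $K\times(0,T)$. Double integrals extend over $\Omega\times(0,T)$.

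\emph{Step 1: good times and scales.}
Fix $\Lambda\ge1$. Call $t\in(0,T)$ \emph{good} for $n$ if $\bd_n(t)\in H^2$, $\int_\Omega e_n(t)\le M$, $\|\bh_n(t)\|_{L^2}\le\Lambda$, and
\[
\int_{I\cap(0,T)}\|\partial_t\bd_n\|_{L^{3/2}}\de s\le\Lambda|I|\qquad\text{for all intervals }I\ni t .
\]
By~\eqref{H1} and the maximal theorem, the other times have measure at most $C_0\Lambda^{-2}$. Constants $C_0$ do not depend on $\Lambda$, whereas constants $C$ may depend on $\Lambda$, $K$, and $\psi$. Neither depends on $n$ or on the integer $m_0$ introduced below.

By Theorem~\ref{thm:eps} and $H^2\hookrightarrow\mathcal C^{0,1/2}$, there are $c_0>0$ and $0<r_0<\dist(K,\partial\Omega)/4$ with the following property. If $t$ is good, $\bx\in K$, $r\le r_0$, and $\int_{B_r(\bx)}e_n(t)\le c_0r$, then
\begin{equation}\label{light}
r\int_{B_{r/8}(\bx)}|\nabla^2\bd_n(t)|^2\le1,\qquad\osc(\bd_n(t),B_\rho(\bx))\le C\Big(\frac\rho r\Big)^{1/2}\quad\text{for }\rho\le\frac r8 .
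\end{equation}

Set $\ell_m:=\exp(-1.02^m)$, so that $\ell_{m+1}=\ell_m^{1.02}$. Let $L_m$ be the largest integer with $4^{-L_m^4}\ge\ell_m^{0.01}$. It grows geometrically in $m$. We take $m_0$ large and then $n$ large. We consider $m_0\le m\le m_1$, where $m_1$ is the largest index with $\ell_{m_1}\ge\eps_n^{1.02}$. For these $m$, we have $\eps_n\le\ell_m^{0.98}$. We write $\sigma(m_0)$ for quantities that do not depend on $n$ and tend to zero as $m_0\to\infty$ with $\Lambda$ fixed.

\emph{Step 2: the set swept out in a short time is one-dimensional.}
Fix $m$ and write $\ell=\ell_m$. Define
\[
X_m(t):=\big\{\bx\in K:\ \osc(\bd_n(t),B_\rho(\bx))\ge\ell^{0.01}\text{ for some }\rho\in[\ell^{1.02},\ell]\big\}.
\]
Let $I$ be an interval of length $2\ell^{3/2}$ that contains a good time $t_I$, and let $X_I$ be the union of the sets $X_m(t)$ over $t\in I\cap(0,T)$. We claim that
\begin{equation}\label{cover}
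X_I\text{ is covered by at most }C/r\text{ balls of radius }r\qquad\text{for all }r\in[\ell^{0.96},\ell^{0.95}].
\end{equation}
The function $w:=\int_{I\cap(0,T)}|\partial_t\bd_n|\de s$ satisfies $\int_\Omega w^{3/2}\le C\ell^{2.25}$. It dominates $|\bd_n(t)-\bd_n(t_I)|$ for $t\in I\cap(0,T)$. Hence each $\bx\in X_I$ has a radius $\rho\in[\ell^{1.02},\ell]$ such that
\[
\osc(\bd_n(t_I),B_\rho(\bx))\ge\tfrac12\ell^{0.01}\qquad\text{or}\qquad\frac1{|B_\rho|}\int_{B_\rho(\bx)}w\ge\tfrac14\ell^{0.01}.
\]
In the first case, $\int_{B_r(\bx)}e_n(t_I)>c_0r$. Otherwise,~\eqref{light} would bound the oscillation by $C\ell^{0.02}$, which is less than $\ell^{0.01}/2$ for large $m_0$. In the second case, Jensen's inequality gives $\int_{B_r(\bx)}w^{3/2}\ge C^{-1}\ell^{3.075}$.

The balls of radius $r$ about a maximal $r$-separated subset of $X_I$ cover $X_I$ and have bounded overlap. Their number is thus at most $C/r+C\ell^{-0.825}\le C/r$. This proves~\eqref{cover}.

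\emph{Step 3: the force on these sets is small.}
For each $m$, take a smooth partition of unity $(\omega_I)$ on $\R$ with $|\omega_I'|\le C\ell_m^{-3/2}$, subordinate to the intervals $I$ of length $2\ell_m^{3/2}$ with centres in $\ell_m^{3/2}\mathbb Z$. If $I$ contains a good time, apply Lemma~\ref{lem:cut} to $X_I$ with $R=\ell_m^{0.95}$ and $L=L_m$. This is possible by~\eqref{cover}, since $r_*\ge\ell_m^{0.96}$. We obtain $\eta_I$, $\mathcal T_I$, and $Z_{I,k}$. For the other intervals, put $\eta_I:=0$ and $\mathcal T_I:=0$. Define
\[
\eta_m:=\sum_I\omega_I\eta_I,\qquad\psi_{m_0}:=\psi,\qquad\psi_{m+1}:=(1-\eta_m)\psi_m,\qquad\f\Phi_m(t):=\sum_I\omega_I(t)\,\mathcal T_I\psi_m(t).
\]
Then $|\psi_m|\le1$. Summing the derivatives of the preceding factors, we find
\[
|\nabla\psi_m|\le C\ell_{m-1}^{-0.96},\qquad|\partial_t\psi_m|\le C\ell_m^{-3/2}.
\]
The field $\f\Phi_m$ is smooth, solenoidal, and compactly supported in $\Omega\times(0,T)$. At each time, it and its time derivative vanish outside a set of volume $C\ell_m^{1.9}$. Since $\ell_m^{0.95}=\ell_{m-1}^{0.969}$, Lemma~\ref{lem:cut}(c) gives
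\begin{align*}
|\f\Phi_m-\eta_m\psi_m\bb|&\le C\big(L_m^{-1/8}+\ell_{m-1}^{0.009}\big),&\|\nabla\f\Phi_m\|_{L^\infty(L^2)}&\le CL_m^{-1},\\
\|\partial_t\f\Phi_m\|_{L^\infty(L^{6/5})}&\le C\ell_m^{-3/2}(\ell_m^{1.9})^{5/6}=C\ell_m^{1/12},&\eps_n|\nabla\f\Phi_m|&\le C\ell_m^{0.02}.
\end{align*}
All four bounds are summable in $m$. Put $\Psi_n:=\psi_{m_1+1}$, so that $\psi-\Psi_n=\sum_m\eta_m\psi_m$. By~\eqref{H2} and the $L^1$-bound on $\nabla\bd_n^T\bq_n$,
\begin{equation}\label{bad}
\Big|\iint(\psi-\Psi_n)\,\bb\cdot\nabla\bd_n^T\bq_n\Big|\le\sigma(m_0).
\end{equation}
Moreover, the set $\{\Psi_n\ne\psi\}$ has measure at most $C\sum_{m\ge m_0}\ell_m^{1.9}\le\sigma(m_0)$.

\emph{Step 4: little concentration remains.}
Fix a good time $t$, which we omit from the notation. Call $B_\rho(\bx)$ \emph{tame} if $\rho\int_{B_\rho(\bx)}|\nabla^2\bd_n|^2\le1$. Consider the radii $\rho=2^{-i}\ell_{m_0}\ge\ell_{m_1+1}$ with $i\ge0$. The smallest one, $\rho_*$, is at most $2\eps_n^{1.02}$. To each of them, assign an index $m=m(\rho)\in\{m_0,\dots,m_1\}$ with $\ell_{m+1}\le\rho\le\ell_m$. Every $\bx\in K$ belongs to at least one of the following four classes.

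(i) \emph{The ball $B_{\ell_{m_0}}(\bx)$ is tame.} These points are covered by at most $C(m_0)$ such balls. By Sobolev's embedding, the integral of $|\nabla\bd_n|^6$ over them is at most $C(m_0)$.

(ii) \emph{The ball $B_{\rho_*}(\bx)$ is not tame.} By Lemma~\ref{lem:H2}(i), the integral of $|\nabla^2\bd_n|^2$ over the $r_0$-neighbourhood of $K$ is at most $C\eps_n^{-2}$. So these points are covered by at most $C\rho_*\eps_n^{-2}$ balls of radius $\rho_*$. The radii sum to at most $C\eps_n^{0.04}$. By Lemma~\ref{lem:content}, this class carries energy at most $C\eps_n^{0.04\alpha}$.

(iii) \emph{The point lies in $X_m(t)$ for some $m$.} Each interval $I\ni t$ contains a good time and satisfies $X_m(t)\subset X_I$. On $X_m(t)$, Lemma~\ref{lem:cut}(b) therefore gives
\[
\Psi_n^2\le1-\eta_m\le\sum_I\omega_I(t)\,L_m^{-4}\sum_k1_{Z_{I,k}} .
\]
By Lemma~\ref{lem:content}, the integral of $\Psi_n^2|\nabla\bd_n|^2$ over this class is at most $C\sum_{m\ge m_0}L_m^{-\alpha/2}\le\sigma(m_0)$.

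(iv) \emph{For one of the radii, $B_\rho(\bx)$ is tame, $B_{2\rho}(\bx)$ is not, and $\osc(\bd_n,B_\rho(\bx))<\ell_{m(\rho)}^{0.01}$.} By~\eqref{light}, the ball $B_{16\rho}(\bx)$ has energy greater than $16c_0\rho$. For fixed $\rho$, these points are thus covered by at most $C/\rho$ of the balls $B_\rho(\bx)$. On the unit ball, we have the Gagliardo--Nirenberg inequality
\[
\|\nabla\bu\|_{L^2}\le C\big(\|\bu\|_{L^1}^{2/7}\|\nabla^2\bu\|_{L^2}^{5/7}+\|\bu\|_{L^1}\big).
\]
After scaling, it gives $\int_{B_\rho(\bx)}|\nabla\bd_n|^2\le C\rho\,\ell_{m(\rho)}^{0.005}$. At most $C\log(1/\ell_m)$ radii share the index $m$. The integral of $|\nabla\bd_n|^2$ over this class is therefore at most $C\sum_{m\ge m_0}\ell_m^{0.005}\log(1/\ell_m)\le\sigma(m_0)$.

We integrate over the good times, use H\"older's inequality for class~(i), and use~\eqref{H1} for the other times. For every measurable $O\subset\Omega\times(0,T)$, this yields
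\begin{equation}\label{equi}
\iint1_O\,\Psi_n^2|\nabla\bd_n|^2\le C(m_0)|O|^{2/3}+C\eps_n^{0.04\alpha}+\sigma(m_0)+C_0\Lambda^{-2}.
\end{equation}

\emph{Step 5: conclusion.}
By Lemma~\ref{lem:var}, the measure of $O_n:=\{|\nabla\bd_n-\nabla\bd|>1\}$ tends to zero, and so does the $L^2$-norm of $\nabla\bd_n-\nabla\bd$ on its complement. We use~\eqref{equi} on $O_n$. Since $|\nabla\bd|^2$ is integrable and $\{\Psi_n\neq\psi\}$ has small measure, we obtain
\[
\limsup_{n\to\infty}\|\Psi_n\nabla\bd_n-\psi\nabla\bd\|_{L^2(L^2)}\le\sigma(m_0)+C_0\Lambda^{-1}.
\]
Now write
\[
\psi\,\bb\cdot(\nabla\bd_n^T\bq_n-\nabla\bd^T\bq)=(\psi-\Psi_n)\,\bb\cdot\nabla\bd_n^T\bq_n+\bq_n\cdot(\Psi_n\nabla\bd_n-\psi\nabla\bd)\bb+\psi\,(\bq_n-\bq)\cdot\nabla\bd\,\bb .
\]
By~\eqref{bad}, the last estimate, and~\eqref{H3},
\[
\limsup_{n\to\infty}\Big|\iint\psi\,\bb\cdot(\nabla\bd_n^T\bq_n-\nabla\bd^T\bq)\Big|\le\sigma(m_0)+C_0\Lambda^{-1}.
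\]
We let first $m_0\to\infty$ and then $\Lambda\to\infty$.
\end{proof}

\subsection{Convergence of the approximate solutions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:apriori}, $\f T_n^V$ is bounded in $L^2(L^{6/5})$, and $(\bv_n\cdot\nabla)\bv_n$, $\nabla\bd_n^T\bq_n$, and $\nabla\phi_n\,j_n$ are bounded in $L^2(L^1)$. Hence $\partial_t\bv_n$ is bounded in $L^2(\mathcal V^*)$, where $\mathcal V$ is the closure of the solenoidal test functions in $H^2$. In addition to~\eqref{H3} and to weak or weak$^*$ convergence in the spaces of Lemma~\ref{lem:apriori}, we may thus assume that
\[
\phi_n\to\phi\quad\text{in }\mathcal C([0,T];W^{1,4}),\qquad\bv_n\to\bv\quad\text{in }L^2(L^2)\text{ and in }\mathcal C_w([0,T];L^2_\sigma).
\]
The initial and boundary values pass to the limit.

Since $\bd_n$ and $\ba_n$ converge in $\mathcal C([0,T];L^4)$, polynomials in these variables converge in $\mathcal C([0,T];L^2)$ if their degree is at most two, and in $\mathcal C([0,T];L^1)$ if it is at most four. This identifies the weak limits of $\f Y_n$ and $j_n$ as $\f Y$ and $j$, and it shows that $\bq=\bh+\partial_{\bd}G(\bd,\ba)$. Lemma~\ref{lem:var} now gives~\eqref{weakq} and the sets $\Sigma_t$.

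Each nonlinear term in~\eqref{dir} and~\eqref{lay} is a product of a strongly and a weakly convergent sequence in $L^2(L^2)$. Both equations therefore hold in the limit, first as distributions and then almost everywhere. The same argument applies to $(\bv_n\cdot\nabla)\bv_n$ and $\nabla\phi_n\,j_n$. It also applies to $\f T_n^V$, which is linear in $(\f Y_n,\bq_n)$ with coefficients of degree at most two in $(\bd_n,\ba_n)$. Together with Proposition~\ref{prop:force}, this proves~\eqref{weakv}.

Because $|\bd|=1$, we have
\[
|\di\partial_{\ba}G(\bd,\ba)|\le C(1+|\ba|^2)(|\nabla\bd|+|\nabla\ba|).
\]
The right-hand side lies in $L^2(L^2)$, since $\ba\in L^4(L^\infty)$. By~\eqref{jdef} and elliptic regularity, $\phi\in L^2(H^4)$. Finally,~\eqref{energy} follows from $\F\le\F_{\eps_n}$, the convergence of the initial energies, and weak lower semicontinuity.
\end{proof}

\section{Nematic flow and the form of the elastic stress}\label{sec:disc}
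\subsection{The simplified Ericksen--Leslie model}
The layers play no role in Lemma~\ref{lem:var} and Proposition~\ref{prop:force}. For comparison with~\cite{LW}, we record the consequence for the simplest nematic model. No hemisphere condition is needed.

\begin{cor}\label{cor:nem}
Let $\Omega$ be smooth, $\bv_0\in L^2_\sigma$, and $\bd_0\in H^1(\Omega;\Sp)$. Then there are $\bv\in L^\infty(L^2_\sigma)\cap L^2(\V)$ and $\bd\in L^\infty(H^1(\Omega;\Sp))$ that attain these initial and boundary values, satisfy $\bq:=-\Delta\bd-|\nabla\bd|^2\bd\in L^2(L^2)$ and the energy inequality, and solve
\begin{equation}\label{nem}
\partial_t\bv+(\bv\cdot\nabla)\bv-\Delta\bv+\nabla\pi=\nabla\bd^T\bq,\qquad\partial_t\bd+(\bv\cdot\nabla)\bd=-\bq
\end{equation}
in the sense of distributions.
\end{cor}

\begin{proof}
For the data $\bd_{0,n}$ of Section~\ref{sec:apriori}, Lin and Liu~\cite{LL} provide solutions of the penalized system with $\bd_n\in L^2(H^2)$ that obey the energy inequality. They satisfy~\eqref{H1} and~\eqref{H2}, with $\A$ the identity and $\bq_n=\bh_n$. The proof above gives~\eqref{nem} and the energy inequality, where $\bq$ is the weak limit of $\bq_n$ and satisfies~\eqref{torque} in place of $\bh$ for almost every $t$. The director equation and $|\bd|=1$ give $\bq\cdot\bd=0$. By approximation, we may take $\f\psi=\bd\times\f\zeta$ in~\eqref{torque} for any test function $\f\zeta$. This shows that $\bq=-\Delta\bd-|\nabla\bd|^2\bd$.
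\end{proof}

\subsection{The divergence form}
For a map of unit length, let $\f S(\bd):=W(\nabla\bd)\f I-\nabla\bd^T\A\nabla\bd$. The solutions constructed here satisfy $\di\f S(\bd)=\nabla\bd^T\bh$ on $\Omega\setminus\Sigma_t$ for almost every $t$, because $\bd(t)$ is locally of class $H^2$ there. On this set, the elastic force can therefore be written as the divergence of the Ericksen stress. For the penalized problem, this is possible on all of $\Omega$. We do not prove that it remains possible across $\Sigma_t$. In particular, Corollary~\ref{cor:nem} does not settle the existence problem of~\cite{LWsurvey} in the formulation with the right-hand side $-\di(\nabla\bd^T\nabla\bd)$.

That formulation is not stable under the natural energy bounds. The reason is the phenomenon found by Ding, Li, and Li~\cite{DLL}, namely that weak limits of stationary harmonic maps need not be stationary. We include a short version of such an example.

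\begin{prop}
Let $\Omega=B_1(0)$, and let $\A$ be the identity. There are steady solutions $(\bv,\bd)=(0,\bd_k)$ of~\eqref{nem} with $\di\f S(\bd_k)=0$ such that $\bd_k\rightharpoonup\bd$ in $H^1$, the pair $(0,\bd)$ solves~\eqref{nem}, and $\di\f S(\bd)$ is not a gradient.
\end{prop}

\begin{proof}
For a rational map $\omega$ of the Riemann sphere $\Sp$, the measure $\mu_\omega:=\frac12|\nabla\omega|^2\de\Hm^2$ has mass $4\pi\deg\omega$. The map $\bd_\omega(\bx):=\omega(\bx/|\bx|)$ is weakly harmonic, with energy $4\pi\deg\omega$, and
\[
\di\f S(\bd_\omega)=\Big(\int_{\Sp}\bx\de\mu_\omega\Big)\delta_0 ,
\]
where $\delta_0$ now denotes the Dirac mass at the origin. Take $\omega_k(z)=z^2+z^3/k$. Then $\mu_{\omega_k}$ converges to $\mu_{z^2}$ plus an atom of mass $4\pi$. By Hersch's lemma~\cite{hersch}, a finite measure on $\Sp$ without atoms can be given barycentre zero by a M\"obius transformation. Choose such transformations $g_k$ for which $\mu_{\omega_k\circ g_k}$ has barycentre zero.

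The $g_k$ stay in a compact subset of the M\"obius group. Otherwise, a subsequence of $g_k^{-1}$ would converge to a constant, locally uniformly away from one point. At least two thirds of the mass would then concentrate at a single point, which is incompatible with barycentre zero. So we may assume $g_k\to g$. Put $\bd_k:=\bd_{\omega_k\circ g_k}$ and $\bd:=\bd_\omega$ with $\omega(z):=g(z)^2$. The first moment of $\mu_\omega$ cancels that of the atom, so it has length $4\pi$. A nonzero constant vector times a Dirac mass is not a gradient.
\end{proof}

The data vary along this sequence, so the example does not rule out that some solution in divergence form exists for each datum. It shows that such solutions cannot be obtained from a closure theorem based on the energy bounds alone.

\addcontentsline{toc}{section}{References}
\small
\begin{thebibliography}{99}
\bibitem{BN} F.~Brandt and V.~Nguyen. Existence of global weak solutions for a simplified Ericksen--Leslie fluid interacting with a rigid body. arXiv:2611.20677.
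\bibitem{chen} Y.~Chen. The weak solutions to the evolution problems of harmonic maps. \emph{Math. Z.} 201 (1989), 69--74.
\bibitem{CL} A.~Contreras and X.~Lamy. Singular perturbation of manifold-valued maps with anisotropic energy. arXiv:1809.05170.
\bibitem{DLL} W.~Ding, J.~Li, and W.~Li. Nonstationary weak limit of a stationary harmonic map sequence. \emph{Comm. Pure Appl. Math.} 56 (2003), 270--277.
\bibitem{DHW} H.~Du, T.~Huang, and C.~Wang. Weak compactness of simplified nematic liquid flows in 2D. arXiv:2006.04210.
\bibitem{DLS} H.~Du, F.-N.~Lee, and G.~Simonett. On nematic electrolytes. arXiv:2605.18602.
\bibitem{EL} E.~Emmrich and R.~Lasarzik. Existence of weak solutions to a dynamic model for smectic-A liquid crystals under undulations. arXiv:1812.09106.
\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. Second edition, Springer, 2011.
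\bibitem{GGS} F.~Gazzola, H.-C.~Grunau, and G.~Sweers. \emph{Polyharmonic Boundary Value Problems}. Springer, 2010.
\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, and F.-H.~Lin. Existence and partial regularity of static liquid crystal configurations. \emph{Comm. Math. Phys.} 105 (1986), 547--570.
\bibitem{HP} R.~Harvey and J.~Polking. Removable singularities of solutions of linear partial differential equations. \emph{Acta Math.} 125 (1970), 39--56.
\bibitem{hersch} J.~Hersch. Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes. \emph{C. R. Acad. Sci. Paris S\'er. A} 270 (1970), 1645--1648.
\bibitem{HX} M.-C.~Hong and Z.~Xin. Global existence of solutions of the liquid crystal flow for the Oseen--Frank model. arXiv:1010.4083.
\bibitem{jerrard} R.~L.~Jerrard. Lower bounds for generalized Ginzburg--Landau functionals. \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.
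\bibitem{kortum} J.~Kortum. Concentration-cancellation in the Ericksen--Leslie model. arXiv:1912.10429.
\bibitem{KW} J.~Kortum and C.~Wang. Existence and compactness of global weak solutions of three-dimensional axisymmetric Ericksen--Leslie system. 2025.
\bibitem{las1} R.~Lasarzik. Measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank energy. arXiv:1711.04638.
\bibitem{las2} R.~Lasarzik. Dissipative solution to the Ericksen--Leslie system equipped with the Oseen--Frank energy. arXiv:2001.02131.
\bibitem{LR} R.~Lasarzik and M.~E.~V.~Reiter. Analysis and numerical approximation of energy-variational solutions to the Ericksen--Leslie equations. arXiv:2210.17242.
\bibitem{lin} F.-H.~Lin. Gradient estimates and blow-up analysis for stationary harmonic maps. \emph{Ann. of Math.} 149 (1999), 785--829.
\bibitem{LLW} F.-H.~Lin, J.~Lin, and C.~Wang. Liquid crystal flows in two dimensions. \emph{Arch. Ration. Mech. Anal.} 197 (2010), 297--336.
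\bibitem{LL} F.-H.~Lin and C.~Liu. Nonparabolic dissipative systems modeling the flow of liquid crystals. \emph{Comm. Pure Appl. Math.} 48 (1995), 501--537.
\bibitem{LW} F.-H.~Lin and C.~Wang. Global existence of weak solutions of the nematic liquid crystal flow in dimension three. \emph{Comm. Pure Appl. Math.} 69 (2016), 1532--1571.
\bibitem{LWsurvey} F.-H.~Lin and C.~Wang. Recent developments of analysis for hydrodynamic flow of nematic liquid crystals. arXiv:1408.4138.
\bibitem{liu} C.~Liu. Dynamic theory for incompressible smectic-A liquid crystals: existence and regularity. \emph{Discrete Contin. Dynam. Systems} 6 (2000), 591--608.
\bibitem{sandier} E.~Sandier. Lower bounds for the energy of unit vector fields and applications. \emph{J. Funct. Anal.} 152 (1998), 379--403.
\bibitem{SW} A.~Segatti and H.~Wu. Finite dimensional reduction and convergence to equilibrium for incompressible smectic-A liquid crystal flows. arXiv:1011.0358.
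\bibitem{sode} T.~Soddemann, G.~K.~Auernhammer, H.~Guo, B.~D\"unweg, and K.~Kremer. Shear-induced undulation of smectic-A: molecular dynamics simulations vs.\ analytical theory. \emph{Eur. Phys. J. E} 13 (2004), 141--151.
\bibitem{stewart} I.~W.~Stewart. Dynamic theory for smectic A liquid crystals. \emph{Contin. Mech. Thermodyn.} 18 (2007), 343--360.
\end{thebibliography}
\end{document}
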